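\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Oe}{O_{\eps}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\toll}{toll}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{An Approximation Scheme for the Traveling Salesman Problem\\
under Powers of Euclidean Distances in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a planar set of $n$ points, and fix a real number $\alpha>1$. The problem
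TSP$(2,\alpha)$ asks for a cheapest tour that visits every point of $P$ exactly once, where
going from $p$ to $q$ costs $|pq|^\alpha$. These costs violate the triangle inequality.

Van Nijnatten, Sitters, Woeginger, Wolff and De~Berg [STACS 2010] gave a 5-approximation for
$\alpha=2$ and proved that the problem is APX-hard in three dimensions. Whether the planar
problem has a polynomial-time approximation scheme has remained open. We show that it has one
for every $\alpha>1$: for any fixed $\eps>0$, a $(1+\eps)$-approximation can be computed
deterministically in $O(n\log^2 n)$ time. The algorithm works with separators that consist of
few cliques, and it keeps only a constant amount of information per clique. The result extends
to the variant in which points may be revisited, where the case $1<\alpha<2$ was open.

To handle the cliques, we prove that repeated visits can be removed from a closed walk at a
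charge that depends only on the local density of $P$ at the places visited.
\end{abstract}

%--------------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------------
Let $P$ be a set of $n$ points in $\Reals^d$ and let $\alpha\geq 1$ be a constant. The
\emph{cost} of an edge $pq$ is $|pq|^\alpha$, where $|pq|$ is its Euclidean length, and the cost
of a multiset of edges is the sum of their costs. A \emph{tour} is a cycle that passes through
each point of $P$ exactly once. Finding a tour of minimum cost is the problem
TSP$(d,\alpha)$. For $\alpha>1$ it arises in wireless networks: sending a message over distance
$r$ takes energy proportional to $r^\alpha$, so the cost of a tour is the energy spent on passing
a token once around the network~\cite{FLLN}.

For $\alpha=1$ we have the Euclidean TSP, for which Arora~\cite{Arora} and
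Mitchell~\cite{Mitchell} gave a polynomial-time approximation scheme (PTAS). Such algorithms
first construct a closed walk and then skip the repeated visits. For $\alpha>1$ this fails,
because skipping a visit can make the walk more expensive. Every point is now a stepping stone
that can be used only once.
\medskip

The costs do satisfy the triangle inequality up to the factor $\tau=2^{\alpha-1}$, which is
enough for a constant-factor approximation~\cite{AB}. Bender and Chekuri~\cite{BC} achieve the
ratio $4\tau$, and M\"omke~\cite{Momke} achieves $3(\tau^2+\tau)/4$. The geometric problem was
studied by Funke et al.~\cite{FLLN} and by Van Nijnatten et al.~\cite{NSWWB}. The latter obtain
the ratio $3^{\alpha-1}+\sqrt{6}^{\,\alpha}/3$ in the plane for $\alpha\geq 2$, which is~5 for
squared distances. As far as we know, the best ratio for TSP$(2,2)$ is the $4.5$ that follows
from M\"omke's result.

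Van Nijnatten et al.\ also prove that TSP$(d,\alpha)$ is APX-hard for all $d\geq 3$ and
$\alpha>1$, and they consider the variant Rev-TSP$(d,\alpha)$, in which points may be visited
several times. For $d=2$ and $\alpha\geq 2$ this variant has an optimal solution inside the
Gabriel graph, which is planar, and so it has a PTAS. That argument needs both the revisits and
the assumption $\alpha\geq 2$. It leaves open whether TSP$(2,\alpha)$ has a PTAS for any
$\alpha>1$, and whether Rev-TSP$(2,\alpha)$ has one for $1<\alpha<2$.

\paragraph{Our contribution and technique.}
We answer both questions affirmatively. For every $\alpha>1$ and $\eps>0$ we compute a
$(1+\eps)$-approximation for TSP$(2,\alpha)$ in $g(\alpha,\eps)\cdot n\log^2 n$ time, for some
function~$g$, and we do the same for Rev-TSP$(2,\alpha)$. By the hardness result just mentioned,
two is the largest dimension in which this is possible, unless P${}={}$NP.

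The usual way to obtain such a scheme is dynamic programming over a hierarchy of separators.
For planar graphs, Klein~\cite{Klein08} proceeds as follows. First he finds a subgraph of weight
$O(\opt)$ that contains a near-optimal walk. Next he contracts a set of edges of negligible
weight, after which the graph has separators of constant size. Finally he solves the contracted
instance and puts the contracted edges back. In our setting there are two obstacles. Cheap tours
may have crossings, so there is no evident planar graph to work in. More seriously, a separator
still contains many points of $P$, and it seems that we must record for each of them whether it
has been used.

Our way around the second obstacle resembles De~Berg's reachability oracle for
transmission graphs~\cite{dB}. Those graphs have no small separators. However, they are contained
in intersection graphs of disks, which have \emph{clique-based separators}~\cite{BBKMZ}, that is,
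separators consisting of few cliques of arbitrary size. A clique can be covered by a few
paths~\cite{AO}, and this reduces everything a query needs to know about it to $O(1)$ values. Thus
only the number of cliques matters. Our separators have a similar form. Our graph of candidate edges is
contained in an intersection graph of connected sets of quadtree cells, and its separators
consist of a constant number of stabbed cliques. Unlike in~\cite{dB}, the large cliques are not
given in advance: we create them by contracting cells, using Klein's method. For each large clique the dynamic
program remembers a parity and a connected component, and it ignores how often the individual
points are used. Afterwards we cover the points of the clique by a cheap path and redistribute
the visits along that path.

To deal with crossings, we show that a near-optimal solution can be cut into pieces that, apart
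from the edges at the points of $P$, each lie in one of constantly many planar graphs. We then apply Klein's subset
spanner~\cite{Klein06} to each of these graphs separately. Contraction has been carried over to
non-planar geometric graphs before, notably to unit-disk graphs~\cite{PSZ}, and Kisfaludi-Bak and
Marx~\cite{KBM} recently gave approximation schemes for Subset TSP and Steiner Tree on geometric
intersection graphs. Subset TSP allows revisits, so our main difficulty does not arise there.

We start with the redistribution of visits, in Section~\ref{sec:repair}. It shows that the
requirement to visit each point only once can be replaced by a toll on additional visits, which
may be useful in other contexts. Section~\ref{sec:scheme} presents the approximation scheme.

%--------------------------------------------------------------------------
\section{An algorithm to remove repeated visits}\label{sec:repair}
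%--------------------------------------------------------------------------
From now on $P\subset\Reals^2$, the exponent $\alpha>1$ is fixed, and $\eps>0$ is smaller than a
suitable constant. Constants hidden in $O(\cdot)$ depend only on $\alpha$, while those in
$\Oe(\cdot)$ may also depend on~$\eps$. We aim for the ratio $1+O(\eps)$, and we assume that $n$
exceeds a suitable function of $\eps$, since otherwise we can try all tours. Running times refer
to a real RAM that can evaluate floors and $\alpha$-th powers. For non-negative numbers we have
\begin{equation}\label{eq:power}
(a+b)^\alpha\leq (1+O(\eps))\,a^\alpha+\Oe(b^\alpha)
\qquad\text{and}\qquad
(a_1+\dots+a_m)^\alpha\leq m^{\alpha-1}(a_1^\alpha+\dots+a_m^\alpha).
\end{equation}
(For the first inequality, distinguish whether $b\leq \eps a$.)

A multigraph is \emph{Eulerian} if it is connected and all its degrees are even. Loops are
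discarded whenever they arise. Given a tree and a set $A$ consisting of an even number of its
nodes, we can take each tree edge once or twice so that exactly the nodes in $A$ get odd degree:
take an edge once if and only if it splits $A$ into two odd parts. We call this a \emph{parity
correction}.

We first treat the case in which only a designated set of edges causes repeated visits.

\begin{lemma}\label{lem:paths}
There is a $\Gamma=\Oe(1)$, with $\Gamma\geq 1$, such that the following holds. Let
$(P,E_1\cup E_2)$ be an Eulerian multigraph in which every point is incident to at most two edges
of $E_1$. Then a tour of cost at most $(1+O(\eps))\cost(E_1)+\Gamma\cost(E_2)$ can be computed in
linear time.
\end{lemma}

\begin{proof}
We begin by covering each connected component $Q$ of $(P,E_2)$ by a path, using the classical
traversal of the cube of a tree; see~\cite{AB}. Walk around a rooted spanning tree of $Q$ in
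depth-first order. List a node of even depth when it is first entered, and a node of odd depth
when it is last left. Consecutive nodes in the list are at most three steps apart on the walk.
By~\eqref{eq:power} the list is therefore a path $L_Q$ whose cost is at most $2\cdot3^{\alpha-1}$
times that of the tree. Replace the edges of $E_2$ in $Q$ by a parity correction on $L_Q$ for the
nodes of odd $E_2$-degree. The multigraph remains Eulerian, and the new edges cost
$O(\cost(E_2))$ in total.

Let $h:=\lceil 1/\eps\rceil$. Cut each path with more than $2h$ points into subpaths with between
$h$ and $2h$ points, and leave the other paths whole. We call the resulting point sets
\emph{blocks}. By~\eqref{eq:power},
\begin{equation}\label{eq:blocks}
\textstyle\sum_B \diam(B)^\alpha=\Oe(\cost(E_2)).
\end{equation}
Collapse each block $B$ to one of its points, $z_B$, and let $W$ be an Euler tour of the result.
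At most $2|B|$ edges of $E_1$ and at most four path edges leave $B$. Hence $W$ visits $z_B$ at
most $|B|+2$ times, and at most $|B|$ times if $B$ is a whole path. We have moved $O(h)$ edge ends
per block, so~\eqref{eq:power} and~\eqref{eq:blocks} give
\[
\cost(W)\leq(1+O(\eps))\cost(E_1)+\Oe(\cost(E_2)).
\]

Call $B$ \emph{overfull} if $z_B$ is visited more than $|B|$ times; it is then visited more than
$h$ times. Let the \emph{value} of a visit be the total cost of the two edges of $W$ next to it.
In every overfull block, mark the four visits of smallest value and group them into two pairs.
The marked visits have total value at most $(4/h)\cdot 2\cost(W)$. Independently, group all visits
of $W$ into pairs of consecutive visits, leaving at most one over. The union of two matchings is
bipartite, so we can color the visits red and blue such that each pair of either kind has both
colors. Now skip the marked red visits. Each overfull block loses exactly two visits, and at most
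three consecutive visits are skipped. By~\eqref{eq:power} the cost grows by at most
$4^{\alpha-1}(8/h)\cost(W)=O(\eps)\cost(W)$.

Every block $B$ now has between $1$ and $|B|$ visits. Partition $B$ into that many non-empty
parts, and let each visit traverse its own part in any order. This yields a tour. For each block
we have moved $O(h)$ edge ends by at most $\diam(B)$ and added $O(h)$ edges of length at most
$\diam(B)$, so the bound follows from~\eqref{eq:power} and~\eqref{eq:blocks}.
\end{proof}

We now turn to arbitrary Eulerian multigraphs. Set $\gamma:=\eps/\Gamma$ and
$K:=\lceil c\gamma^{-4}\rceil$, where $c$ is a sufficiently large absolute constant. For
$x\in\Reals^2$, define
\[
f(x):=\text{the smallest radius of a closed disk centered at $x$ that contains at least $K$ points of $P$}.
\]
Note that $|f(x)-f(y)|\leq|xy|$. Let $H$ be an Eulerian multigraph whose nodes are the points of
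$P$ and possibly some \emph{Steiner nodes}, each with a location in the plane. A node is
\emph{irregular} if it is a Steiner node or has degree more than two. The \emph{penalty} of $H$
is
\[
\pen(H):=\sum_{x\text{ irregular}}\deg(x)\cdot f(x)^\alpha .
\]
The penalty does not depend on the lengths of the edges at the irregular nodes.

We transform $H$ into an input for Lemma~\ref{lem:paths}, keeping it Eulerian throughout. Every
edge will be either \emph{main} or \emph{auxiliary}. We write $\ell(e)$ for the original length
of an edge $e$ of $H$. The \emph{padded cost} of an auxiliary edge $xy$ is
$(|xy|+\dist(x,P)+\dist(y,P))^\alpha$. This bounds its cost after both ends are moved to their
nearest points in $P$.
\medskip

\noindent\emph{Step 1: Classifying the edge ends.}
The end of an edge $e$ at a node $x$ is \emph{loose} if $f(x)<\gamma\ell(e)$, and it is
\emph{fixed} otherwise. Edges that have a fixed end at an irregular node become auxiliary, and all
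other edges are main. An auxiliary edge has length at most $f(x)/\gamma$ for one of its irregular
endpoints~$x$. Moreover, $\dist(x,P)\leq f(x)$ for a Steiner node $x$. The auxiliary edges thus
have total padded cost $O(\gamma^{-\alpha}\pen(H))$. The following invariant now holds.
\begin{quote}
Each point of $P$ carries at most two fixed ends of main edges, and Steiner nodes carry none.
\end{quote}

\noindent\emph{Step 2: Removing nearly identical edges.}
The \emph{type} of a main edge $e$ consists of the integer $i$ with $2^i\leq\ell(e)<2^{i+1}$,
together with the two cells that contain its endpoints in a fixed grid of spacing $\gamma 2^i$.
Suppose that $ab$, $a'b'$ and $a''b''$ are main edges of the same type, with $a,a',a''$ in the
same cell. We then delete $ab$ and $a'b'$, and we add the auxiliary edges $aa''$, $a'a''$, $bb''$
and $b'b''$. This preserves connectivity, all parities and the invariant. Ends of main edges at
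Steiner nodes are loose, so the padded cost of the new edges is $O(\gamma^\alpha)$ times the cost
of the deleted ones. We repeat this until there are at most two main edges of each type. The
total padded cost added is $O(\gamma^\alpha)\cost(H)$.
\medskip

\noindent\emph{Step 3: Assigning the loose ends to points.}
We process the main edges $e$ in order of non-decreasing $\ell(e)$. Consider a loose end of $e$,
at a node $x$, and take the $K$ points of $P$ nearest to $x$. Such a point $p$ is \emph{blocked}
if it currently carries a fixed end of a main edge $e'$ with $\ell(e')\geq\gamma\ell(e)$. We pick
a point $p$ that is not blocked, and we make the at most two main edges with a fixed end at $p$
auxiliary. Then we move the end of $e$ from $x$ to $p$, declare it fixed, and add the auxiliary
edge $xp$. This preserves connectivity, all parities and the invariant, and the end moves by at
most $f(x)<\gamma\ell(e)$.

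We must show that an unblocked point exists. Suppose that $e'$ blocks $p$. If the end of $e'$ at
$p$ was fixed from the start, then $\gamma\ell(e')\leq f(p)\leq 2f(x)<2\gamma\ell(e)$. If it was
fixed during Step~3, then $\ell(e')\leq\ell(e)$. In both cases
$\gamma\ell(e)\leq\ell(e')\leq2\ell(e)$, and an original endpoint of $e'$ lies within distance
$2\gamma\ell(e)$ of~$x$. For a given $i$ there are $O((\ell(e)/2^i)^2)$ possible cells for this
endpoint, and then $O(\gamma^{-2})$ possible cells for the other one. Summing over the values of
$i$ with $\gamma\ell(e)/2<2^i\leq 2\ell(e)$ gives $O(\gamma^{-4})$ types. By Step~2, fewer than
$K$ points are blocked if $c$ is large enough.

An edge that becomes auxiliary while we process $e$ has original length less than
$\gamma\ell(e)$. It was therefore processed earlier, both of its ends are in $P$, and its current
length is $O(\gamma\ell(e))$. The edge $xp$ has padded cost $O((\gamma\ell(e))^\alpha)$. So
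Step~3 adds padded cost $O(\gamma^\alpha)\cost(H)$, and it lengthens each main edge by a factor of
at most $1+2\gamma$.
\medskip

All ends of main edges are now fixed. We merge every Steiner node into its nearest point of $P$,
and we let $E_1$ and $E_2$ be the main and the auxiliary edges. By the invariant,
Lemma~\ref{lem:paths} applies. We have
\[
\cost(E_1)\leq(1+2\gamma)^\alpha\cost(H)
\qquad\text{and}\qquad
\cost(E_2)=O\big(\gamma^\alpha\cost(H)+\gamma^{-\alpha}\pen(H)\big),
\]
where $\gamma\leq\eps$ and $\Gamma\gamma^\alpha\leq\eps$. The three steps require only sorting and
one $K$-nearest-neighbor query per node, and such a query takes $\Oe(\log n)$ time with the
order-$K$ Voronoi diagram. We have proved the following.

\begin{theorem}\label{thm:repair}
There is a $\Lambda=\Oe(1)$, with $\Lambda\geq1$, such that the following holds. Given an Eulerian
multigraph $H$ with $m$ edges, whose nodes are the points of $P$ and any number of Steiner nodes,
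we can compute in $\Oe(m\log m)$ time a tour of $P$ of cost at most
$(1+O(\eps))\cost(H)+\Lambda\pen(H)$.
\end{theorem}

%--------------------------------------------------------------------------
\section{The approximation scheme}\label{sec:scheme}
%--------------------------------------------------------------------------
We keep $K$, $f$ and $\Lambda$ as in the previous section, and we let $\opt$ be the cost of an
optimal tour.

We first bound the spread of $P$. Let $\lambda$ be the length of a longest edge in a Euclidean
minimum spanning tree of $P$, so that $\opt\geq\lambda^\alpha$ and $\diam(P)\leq n\lambda$. Round
the points to a grid of spacing $\eps\lambda/(2n)$, and then shift the $i$-th point to the right
by $i\eps\lambda/(2n^2)$, for $0\leq i<n$. The points stay distinct, and each moves by at most
$\eps\lambda/n$. By Minkowski's inequality, the $\alpha$-th root of the cost of any tour changes
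by at most $2\eps\lambda\leq2\eps\,\opt^{1/\alpha}$. We may thus assume that the largest distance
in $P$ is $O(n^3/\eps)$ times the smallest one.

For $p\in P$, the value $f(p)$ is at most the total length of the $K-1$ edges that follow $p$ on
an optimal tour. By~\eqref{eq:power} this implies
\begin{equation}\label{eq:sumf}
\textstyle\sum_{p\in P}f(p)^\alpha\leq K^\alpha\cdot\opt .
\end{equation}

\paragraph{The tile graph.}
We construct a quadtree of the kind used in mesh generation~\cite{BEG}. Start with a smallest
axis-parallel square containing $P$, and split a square into its four quadrants whenever the
concentric closed square of three times its side length contains at least $K$ points of $P$. We
call the leaf squares \emph{tiles} and regard them as closed sets. The quadtree has $\Oe(\log n)$
levels with $O(n)$ squares each, and it can be built in $\Oe(n\log n)$ time.

Let $s(\sigma)$ be the side length of a tile $\sigma$. Since $\sigma$ was not split but its parent
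was,
\begin{equation}\label{eq:side}
s(\sigma)<f(z)<6s(\sigma)\qquad\text{for all } z\in\sigma .
\end{equation}
The \emph{tile graph} $\T$ has an edge between two tiles if they share a boundary segment of
positive length. It is planar. By~\eqref{eq:side}, adjacent tiles have side lengths within a
factor~6 of each other, so $\T$ has maximum degree $O(1)$. The \emph{weight} of a tile is
$w(\sigma):=s(\sigma)^\alpha$.

\begin{lemma}\label{lem:segment}
Consider a segment of length $\ell\geq0$ in the root square, and suppose that $f\leq m$ on this
segment. The tiles meeting the segment induce a connected subgraph of $\T$. Their side lengths sum
to $O(\ell+m)$, and their weights sum to $O(m^{\alpha-1}(\ell+m))$.
\end{lemma}

\begin{proof}
The tiles containing any one point are connected in $\T$, and the first claim follows by moving
along the segment. By~\eqref{eq:side}, each tile $\sigma$ meeting the segment has $s(\sigma)<m$.
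Choose an interval $I_\sigma$ of length $s(\sigma)/2$ on a fixed line through the segment,
starting at a point where the segment meets $\sigma$. For $y\in I_\sigma$ we have
$s(\sigma)/2<f(y)<7s(\sigma)$ and $\dist(y,\sigma)<f(y)$. Tiles have disjoint interiors, so any
point $y$ lies in $O(1)$ of the intervals. All intervals lie within distance $m$ of the segment,
which gives $\sum s(\sigma)=O(\ell+m)$. Finally, $w(\sigma)\leq m^{\alpha-1}s(\sigma)$.
\end{proof}

From here on a \emph{node} is a point of $P$ or a tile, and a tile acts as a Steiner node located
at its center. For each location $z$ in the root square we fix a tile $t(z)$ containing it. For a
tile $\sigma$ we put $t(\sigma):=\sigma$, and for $p\in P$ we put $w(p):=w(t(p))$. Two nodes $x,y$
are \emph{within $j$ hops} if $t(x)$ and $t(y)$ have distance at most $j$ in $\T$. Define
\[
\price(xy):=|xy|^\alpha+\toll(x)+\toll(y),
\]
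where $\toll(\sigma):=6^\alpha\Lambda\, w(\sigma)$ for a tile $\sigma$, and $\toll(p):=0$ for
$p\in P$. By~\eqref{eq:side}, the tolls pay for the contribution of the tiles to the term
$\Lambda\pen(H)$ in Theorem~\ref{thm:repair}.

Each tile contains fewer than $K$ points. So for any $j=\Oe(1)$, there are $\Oe(1)$ nodes $y$
within $j$ hops of a given node $x$, and each of them satisfies
\begin{equation}\label{eq:local}
w(y)=\Theta_\eps(w(x))\qquad\text{and}\qquad \price(xy)=\Oe(w(x)).
\end{equation}

\paragraph{Routes.}
A \emph{route} is a closed walk on the nodes that visits each point of $P$ exactly once. It may
visit tiles any number of times. We show that there is a cheap route whose edges span few hops.
Let $\delta$ be the largest number with $\delta\leq\eps$ and $\Lambda\delta^{\alpha-1}\leq\eps$;
here we need $\alpha>1$. Let $R:=\lceil c'\delta^{-2}\rceil$ for a sufficiently large absolute
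constant $c'$. We use three kinds of edges.
\begin{itemize}
\item A \emph{point edge} joins a point of $P$ to another node within $R$ hops.
\item A \emph{step} is an edge of $\T$.
\item A \emph{jump} joins two tiles $u,v$ within $R$ hops such that $s(u),s(v)\leq2\delta|uv|$.
\end{itemize}

\begin{lemma}\label{lem:route}
There is a route of price at most $(1+O(\eps))\,\opt$ that consists of point edges, steps and
jumps.
\end{lemma}

\begin{proof}
Let $pq$ be an edge of an optimal tour, and let $r:=|pq|$. It suffices to find a walk from $p$ to
$q$ of price $(1+O(\eps))r^\alpha$ that uses edges of the three kinds and whose inner nodes are
tiles.

A \emph{gap} is a connected component of $\{z\in pq: f(z)>\delta^2r\}$ whose length is at least
$\delta r$. Removing the gaps from the segment $pq$ leaves at most $1/\delta+1$ closed
subsegments, some of which may be single points. Each point on them is within distance $\delta r$
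of a point where $f\leq\delta^2r$, so $f\leq 2\delta r$ on all of them. For each subsegment $ab$
take a simple path in $\T$ from $t(a)$ to $t(b)$ through tiles meeting $ab$. Our walk starts at
$p$, follows these paths in order, and ends at~$q$.

By Lemma~\ref{lem:segment} the weights of the paths sum to $O(\delta^{\alpha-1}r^\alpha)$. Hence
all tolls and steps of the walk amount to $O(\Lambda\delta^{\alpha-1}r^\alpha)=O(\eps r^\alpha)$.
The same bound covers the edge from $p$ to $t(p)$ if $p$ is not in a gap, and likewise for $q$.

Each remaining edge spans a gap, say of length $\ell\geq\delta r$. Each of its two ends is either
$p$ or $q$, or a tile containing an endpoint $z$ of the gap with $f(z)\leq\delta^2r$. Such a tile
has side length less than $\delta^2r\leq\delta\ell$. So the length of the edge lies between
$(1-2\delta)\ell$ and $(1+2\delta)\ell$. The gap lengths sum to at most~$r$, so these edges cost
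at most $(1+2\delta)^\alpha r^\alpha$ in total. The tiles meeting the closure of a gap have side
length at least $\delta^2r/6$, and by a packing argument there are $O(\delta^{-2})$ of them. Thus
the ends of the edge are within $R$ hops, and it is a point edge or a jump.
\end{proof}

\paragraph{A light graph containing a cheap route.}
The total price of all steps and jumps can be much larger than $\opt$. We thin them out with the
following result.

\begin{theorem}[Klein~\cite{Klein06}]\label{thm:spanner}
Given a planar graph with $m$ nodes and non-negative edge weights, and a set $Z$ of its nodes, one
can compute in $\Oe(m\log m)$ time a subgraph that preserves all distances between nodes of $Z$ up
to a factor $1+\eps$, and whose weight is $\Oe(1)$ times that of a minimum Steiner tree for $Z$.
\end{theorem}

Jumps cross steps and other jumps, so we first distribute them over several planar graphs. A
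\emph{wall} is a directed simple path in $\T$ with at least one and at most $R$ edges. Let $N$ be
a large number, depending only on $\alpha$ and $\eps$, that we choose below. Two walls with first
tiles $\sigma$ and $\sigma'$ \emph{conflict} if
\[
|\sigma\sigma'|\leq N\cdot\min(s(\sigma),s(\sigma')).
\]
By~\eqref{eq:local} we can take $N$ so large that any two walls sharing a tile conflict. If two
walls conflict, then~\eqref{eq:side} and the Lipschitz property of $f$ show that $s(\sigma)$ and
$s(\sigma')$ are within a factor $N+6$ of each other. By packing, each wall conflicts with $\Oe(1)$
others. We can thus greedily color the walls with colors $1,\dots,\chi$, where $\chi=\Oe(1)$, such
that conflicting walls have different colors.

Fix a color $j$. The walls of this color are pairwise disjoint. For each of them, contract all its
tiles except the last one into the first one. Let $\T_j$ be the resulting minor of $\T$, and let
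$\varphi_j$ map each tile to the tile into which it was contracted, or to itself if it was not.
The graph $\T_j$ is planar, its nodes are tiles, and each edge $xy$ joins two tiles within $2R$
hops. We give this edge the weight $\price(xy)$. Every wall of color $j$ has become a single edge
of $\T_j$. We also put $\T_0:=\T$, again weighted by the prices, and let $\varphi_0$ be the
identity.

A \emph{terminal} is a tile within $R$ hops of a point of $P$.

\begin{lemma}\label{lem:jump}
If $N$ is sufficiently large, then for every jump $uv$ there is a walk from $u$ to $v$ of price at
most $(1+O(\eps))|uv|^\alpha$ that has the following form: a walk in $\T$ from $u$ to a terminal
$a$, then a walk in some $\T_j$ from $a$ to a terminal $b$, and then a walk in $\T$ from $b$ to
$v$.
\end{lemma}

\begin{proof}
No hidden constant in this proof depends on $N$. Put $r:=|uv|$. Let $p$ be a point of $P$ nearest
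to the center of $u$, and let $Q_u$ be a simple path in $\T$ from $u$ to $t(p)$ through tiles that
meet the segment from this center to $p$. The segment has length at most $6s(u)$, and
$f\leq12s(u)$ on it. By Lemma~\ref{lem:segment}, the side lengths of the tiles of $Q_u$ sum to
$O(\delta r)$. So these tiles lie within distance $O(\delta r)$ of~$u$, and their tolls and the
steps between them amount to $O(\Lambda\delta^\alpha r^\alpha)=O(\eps r^\alpha)$. Define a point
$q$ and a path $Q_v$ from $v$ to $t(q)$ in the same way. Since $\delta$ is small, $Q_u$ and $Q_v$
are disjoint.

Take a simple path in $\T$ from $u$ to $v$ with at most $R$ edges. Let $u'$ be its last tile on
$Q_u$, and let $v'$ be its first tile after $u'$ that lies on $Q_v$. The subpath from $u'$ to $v'$
is a wall whose inner tiles avoid $Q_u\cup Q_v$. Let $j$ be its color. Then $u'v'$ is an edge of
$\T_j$, and
\[
\price(u'v')\leq(1+O(\delta))r^\alpha+O(\eps r^\alpha)=(1+O(\eps))r^\alpha .
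\]

Call a tile $\tau$ of $Q_u\cup Q_v$ \emph{displaced} if $\varphi_j(\tau)\neq\tau$. Such a tile
lies on another wall of color $j$, whose first tile is $\sigma:=\varphi_j(\tau)$.
By~\eqref{eq:local} we have $|\sigma u'|=\Oe(r)$ and $s(u')=\Omega_\eps(r)$. The two walls do not
conflict, so $\min(s(\sigma),s(u'))=\Oe(r/N)$. For large $N$ the minimum must be $s(\sigma)$, and
hence $s(\tau)=\Oe(r/N)$. Since the side lengths on $Q_u\cup Q_v$ sum to $O(r)$, we get
\begin{equation}\label{eq:displaced}
\sum_{\tau\text{ displaced}}w(\tau)=\Oe(N^{1-\alpha}r^\alpha).
\end{equation}

Let $a:=\varphi_j(t(p))$ and $b:=\varphi_j(t(q))$. Both are terminals. The first part of our walk
follows $Q_u$ and, if $t(p)$ is displaced, continues along its wall to $a$. The last part is
symmetric. For the middle part, take the walk in $\T$ that goes from $t(p)$ back along $Q_u$ to
$u'$, along the wall to $v'$, and along $Q_v$ to $t(q)$, and map it into $\T_j$ by $\varphi_j$.

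The whole walk uses $u'v'$ once and each step of $Q_u$ and $Q_v$ at most twice. Its other edges
can be charged to displaced tiles so that, by~\eqref{eq:local}, each displaced tile $\tau$ is
charged $\Oe(w(\tau))$. By~\eqref{eq:displaced} these charges sum to at most $\eps r^\alpha$ if
$N$ is large enough.
\end{proof}

For $0\leq j\leq\chi$, apply Theorem~\ref{thm:spanner} to $\T_j$ and the terminals that are nodes
of $\T_j$. Let $\G$ be the union of these $\chi+1$ spanners and all point edges. It can be
computed in $\Oe(n\log^2 n)$ time, and each of its edges joins two nodes within $2R$ hops.

\begin{lemma}\label{lem:light}
The graph $\G$ contains a route of price at most $(1+O(\eps))\,\opt$. Moreover, the sum of
$w(x)+w(y)$ over all edges $xy$ of $\G$ is $\Oe(\opt)$.
\end{lemma}

\begin{proof}
Take the route from Lemma~\ref{lem:route} and replace each jump by the walk from
Lemma~\ref{lem:jump}. Every tile incident to a point edge is a terminal. So the new route
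decomposes into point edges and walks between terminals, each of which lies in a single $\T_j$.
Replace each such walk by a shortest path in the spanner of $\T_j$. These paths contain only
tiles, so we again have a route, and the price grows by a factor of at most $1+\eps$.

For the second claim, note that $w(p)\leq f(p)^\alpha$ for $p\in P$. By~\eqref{eq:sumf}
and~\eqref{eq:local}, the point edges contribute $\Oe(\opt)$, and the terminals have total weight
$\Oe(\opt)$. By Lemma~\ref{lem:segment}, the tiles meeting an edge $pq$ of an optimal tour have
weight $O((|pq|+f(p))^\alpha)$, which sums to $\Oe(\opt)$ over the tour. These tiles and the
terminals together induce a connected subgraph of $\T$. Its image under $\varphi_j$ is connected,
contains all terminals of $\T_j$, and has price $\Oe(\opt)$ by~\eqref{eq:local}. Hence each spanner
has price $\Oe(\opt)$. The claim follows because $w(x)+w(y)\leq\price(xy)$ for tiles $x,y$.
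\end{proof}

\paragraph{Clique-based separators.}
For each edge $xy$ of $\G$, fix a path in $\T$ from $t(x)$ to $t(y)$ with at most $2R$ edges, and
call it the \emph{track} of $xy$. Let $\T^*$ be the subgraph of $\T$ induced by the tiles on the
tracks. By Lemma~\ref{lem:light} and~\eqref{eq:local}, these tiles have total weight $\Oe(\opt)$.
We take the node set of $\G$ to be $P$ together with the tiles of $\T^*$.

The \emph{object} $o(x)$ of a node $x$ consists of $t(x)$ and the tiles on the tracks of the edges
at~$x$. It is connected in $\T^*$. Adjacent nodes have intersecting objects, so $\G$ is a subgraph
of the intersection graph of the objects. For a connected set $Y$ of tiles of $\T^*$, define
\[
C(Y):=\{x: o(x)\cap Y\neq\emptyset\}.
\]
Once $Y$ is contracted to a single element, all these objects contain that element. We therefore
call $C(Y)$ the \emph{clique stabbed by $Y$}. We obtain separators made of few such cliques from
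separators of the underlying planar graph, as has been done for other intersection
graphs~\cite{BKMT}. We need the following result.

\begin{theorem}[Klein~\cite{Klein08}; see also~\cite{DHM}]\label{thm:contract}
Given a planar graph with non-negative edge weights and an integer $k\geq1$, one can compute in
linear time a set of edges, having at most a $1/k$ fraction of the total weight, whose contraction
leaves a graph of treewidth $O(k)$.
\end{theorem}

The parameter $k$ will be chosen last, and until then no hidden constant depends on it.

\begin{lemma}\label{lem:separators}
For any $k\geq1$ we can compute, in linear time, pairwise disjoint connected sets $Y_1,\dots,Y_m$
of tiles of $\T^*$, of total weight $\Oe(\opt/k)$, with the following property. The graph $\G$ has
a tree decomposition in which each bag is a union of $O(k)$ cliques, each stabbed by one of the
sets $Y_i$ or by a single tile.
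\end{lemma}

\begin{proof}
Give each edge $\sigma\tau$ of $\T^*$ the weight $w(\sigma)+w(\tau)$. Since $\T^*$ has bounded
degree, these weights sum to $\Oe(\opt)$. Apply Theorem~\ref{thm:contract}, and let the $Y_i$ be
the node sets of the connected components formed by the contracted edges. Their total weight is
at most the weight of these edges.

Take a tree decomposition of width $O(k)$ of the contracted graph. Each node of this graph is a
set $Y_i$ or a single tile, and we replace it in every bag by the clique that it stabs. An object
$o(x)$ remains connected under contraction, so the bags containing $x$ form a subtree. The objects
of two adjacent nodes share a tile, so these nodes occur together in a bag.
\end{proof}

A clique stabbed by a single tile has $\Oe(1)$ nodes, but the cliques $C(Y_i)$ can be arbitrarily
large. We represent each of them by one node. More precisely, merge the cliques $C(Y_i)$ as long
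as two of them overlap, and call the resulting disjoint sets \emph{hubs}. Let $\widehat\G$ be the
multigraph obtained from $\G$ by identifying the nodes of each hub, where all edges keep their
prices. The nodes of a clique $C(Y_i)$ occur together in a bag, so the bags that meet a given hub
form a subtree. Hence $\widehat\G$ has treewidth $\Oe(k)$.

A \emph{reduced route} is an Eulerian multigraph on a subset of the nodes of $\widehat\G$,
possibly a single node, such that
\begin{itemize}
\item it uses only edges of $\widehat\G$, each at most twice;
\item it contains every hub that includes a point of $P$; and
\item it contains every point of $P$ outside the hubs, with degree exactly two.
\end{itemize}
There is no condition on the individual points inside a hub. The next lemma shows that omitting
such conditions does little harm.

\begin{lemma}\label{lem:hubs}
There is a reduced route of price at most $(1+O(\eps))\,\opt$. Conversely, from a reduced route of
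price $\Pi$ we can compute in $\Oe(n\log^2n)$ time a tour of cost at most
$(1+O(\eps))\,\Pi+\Oe(\opt/k)$.
\end{lemma}

\begin{proof}
Map the route from Lemma~\ref{lem:light} into $\widehat\G$. While some edge is used at least three
times, remove two of its copies. This preserves connectivity and parities, and it does not affect
nodes of degree two. The first claim follows.

For the converse, let $X$ be the set of all nodes in hubs. Each $x\in X$ is within $2R$ hops of a
tile in some $Y_i$, and each tile has $\Oe(1)$ nodes within $2R$ hops. By~\eqref{eq:local} and
Lemma~\ref{lem:separators},
\begin{equation}\label{eq:hubs}
\textstyle\sum_{x\in X}w(x)=\Oe(\opt/k).
\end{equation}
Note that $Y_i\subseteq C(Y_i)$. We connect $C(Y_i)$ using the steps inside $Y_i$ and, for every
other node $x\in C(Y_i)$, an edge from $x$ to a tile of $o(x)\cap Y_i$. From these edges we select
a spanning tree of each hub.

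Now view the edges of the given reduced route as edges of $\G$. Each hub on the reduced route has
even degree, so it contains an even number of nodes of odd degree. Add a parity correction for
these nodes on the spanning tree of the hub. The result is an Eulerian multigraph $H$ that
contains all of $P$. Its edges have multiplicity at most two and join nodes within $2R$ hops.
Thus all degrees in $H$ are $\Oe(1)$, and $H$ has $\Oe(n\log n)$ edges.

By~\eqref{eq:local} and~\eqref{eq:hubs}, the added edges cost $\Oe(\opt/k)$. By~\eqref{eq:side}
and~\eqref{eq:hubs}, the nodes of $X$ contribute $\Oe(\opt/k)$ to $\Lambda\pen(H)$. Every other
irregular node is a tile whose edges all come from the reduced route, and its contribution is
covered by the tolls included in $\Pi$. Hence $\cost(H)+\Lambda\pen(H)\leq\Pi+\Oe(\opt/k)$, and
Theorem~\ref{thm:repair} gives the tour.
\end{proof}

We can now state our main result.

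\begin{theorem}\label{thm:main}
Let $\alpha>1$ be fixed. For any $\eps>0$ and any set of $n$ points in the plane, a
$(1+\eps)$-approximate solution to \textup{TSP}$(2,\alpha)$ can be computed deterministically in
$\Oe(n\log^2n)$ time.
\end{theorem}

\begin{proof}
Choose $k=\Oe(1)$ so large that the additive term in Lemma~\ref{lem:hubs} is at most $\eps\,\opt$,
and construct $\widehat\G$. It has size $\Oe(n\log n)$ and treewidth $\Oe(1)$, so a tree
decomposition of width $\Oe(1)$ can be found in $\Oe(n\log n)$ time~\cite{Bodlaender}.

We compute a reduced route of minimum price with the standard dynamic program for connectivity
problems on tree decompositions~\cite[Chapter~7]{Cygan}, introducing the edges one at a time with
multiplicity 0, 1 or~2. A state records which nodes of the bag are used, how they are partitioned
into connected components, and whether the solution has already been completed. It also records
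the degree (0, 1 or 2) of each point and the degree parity of each tile and hub in the bag. The
conditions on a node are checked when it is forgotten. There are $\Oe(1)$ states per bag, so this
takes $\Oe(n\log n)$ time.

By Lemma~\ref{lem:hubs} the reduced route found has price at most $(1+O(\eps))\,\opt$, and it
yields a tour of cost at most $(1+O(\eps))\,\opt$. The running time is dominated by the spanner
constructions and by Lemma~\ref{lem:hubs}. Dividing $\eps$ by a suitable constant completes the
proof.
\end{proof}

\paragraph{Extension to tours with revisits.}
In Rev-TSP$(2,\alpha)$ we want a cheapest closed walk on $P$ that visits each point at least once.
Theorem~\ref{thm:repair} lets us simulate any number of revisits with a constant number of copies
per point.

\begin{corollary}
Let $\alpha>1$ be fixed. For any $\eps>0$, a $(1+\eps)$-approximate solution to
\textup{Rev-TSP}$(2,\alpha)$ can be computed deterministically in $\Oe(n\log^2n)$ time.
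\end{corollary}

\begin{proof}
Let $\opt'$ be the optimal cost, and note that $\opt'\geq\lambda^\alpha$, with $\lambda$ as defined
at the start of this section. Form a set $P'$ by adding $K-1$ new points within distance $\eta$ of
each point of $P$. With respect to $P'$ we then have $f\leq2\eta$ at every point of $P'$.

An optimal walk on $P$ can be taken to consist of $n$ simple paths, so it has at most $n^2$ edges.
Attach each new point to its original by a doubled edge and apply Theorem~\ref{thm:repair}. This
shows that $P'$ has a tour of cost at most $(1+O(\eps))\,\opt'+\Oe(n^2\eta^\alpha)$. Conversely,
by~\eqref{eq:power}, moving the new points back turns a tour of $P'$ of cost $D$ into a closed walk
on $P$ of cost at most $(1+O(\eps))D+\Oe(n\eta^\alpha)$. Choose $\eta$ so small that both additive
terms are at most $\eps\lambda^\alpha$, and apply Theorem~\ref{thm:main} to~$P'$.
\end{proof}

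%--------------------------------------------------------------------------
\section{Concluding remarks}
%--------------------------------------------------------------------------
We gave a near-linear-time approximation scheme for the planar TSP with edge costs $|pq|^\alpha$,
for every $\alpha>1$, with or without revisits. Unless P${}={}$NP, the scheme for TSP$(2,\alpha)$
cannot be made fully polynomial. Indeed, $n$ points of the integer grid have a tour of cost $n$ if
their grid graph is Hamiltonian, which is NP-hard to decide~\cite{IPS}, and otherwise every tour
costs at least $n-1+2^{\alpha/2}$.

The dependence of our running time on $\eps$ is very large, and it deteriorates as $\alpha$
approaches~1. For $\alpha=1$ the dependence $2^{O(1/\eps)}$ is achievable~\cite{KNW}, and it would
be interesting to get close to this for $\alpha=2$. Another question is whether
Theorem~\ref{thm:repair}, whose proof uses the plane only through a packing argument, can help to
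improve the approximation ratio in higher dimensions.

\end{document}
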